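# A short proof of the Garibaldi–Petersson theorems on groups of type ${}^3D_4$ and Albert algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garibaldi and Petersson proved that the Tits class is the only obstruction to outer automorphisms of a group of type ${}^3D_4$. They deduced this from a Skolem–Noether theorem for cubic étale subalgebras of Albert algebras. We prove both theorems over every field, using a dimension count and linear algebra with $3\times3$ matrices. The only structure theory needed is that of the split Albert algebra.

## 1. Introduction

Let $F$ be any field and $G$ a simple algebraic $F$-group with Dynkin diagram $\Delta$. Let $Z$ be the centre of the simply connected cover of $G$, and let $t_G\in H^2(F,Z)$ be the Tits class; cohomology is fppf. By naturality of $t_G$ [Ga, §2], the canonical map $\alpha\colon \operatorname{Aut}(G)(F)\to\operatorname{Aut}(\Delta)(F)$ satisfies

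$$\operatorname{im}\alpha\subseteq\{\pi\in\operatorname{Aut}(\Delta)(F):\pi(t_G)=t_G\}.\tag{1}$$

The two main theorems of [GP] are the following.

**Theorem A.** *If $G$ has type ${}^3D_4$, then equality holds in (1).*

**Theorem B.** *Let $\varphi\colon E\to E'$ be an isomorphism between cubic étale subalgebras of an Albert $F$-algebra $J$. There are $w\in E$ with $N_E(w)=1$ and an element $\psi$ of the structure group $\operatorname{Str}(J)$ such that $\psi(e)=\varphi(ew)$ for all $e\in E$.*

### Earlier proofs

Garibaldi and Petersson move $E$ and $E'$ into a common nine-dimensional subalgebra, using results of Brühne and Racine. They solve the problem there using the Petersson–Thakur theory of the étale Tits process [PT]. They extend the solution to $J$ using the second Tits construction and an isomorphism theorem of Petersson [P, Th. 5.2]. For Theorem A in characteristics 2 and 3, they lift to characteristic zero and apply a theorem of Bruhat and Tits.

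The shortest earlier proof of Theorem B known to me is due to Alsaody, Chernousov and Pianzola [ACP, §5]. It treats cubic subfields, over infinite fields of characteristic not 2 or 3. It uses torsors, conjugacy of maximal tori, and a cohomological study of the stabilizers of nine-dimensional subalgebras. That study relies on the Tits constructions and Gille's norm principle.

### What is new

The contribution is a proof of both theorems, at full strength, that needs none of this machinery and makes no distinction between characteristics.

- General position follows from the count $52+18-16=54$.
- The nine-dimensional problem is solved by the linear equation $ge=\varphi(e)g$.
- The extension to $J$ takes place in two commuting algebras of operators, defined directly from $J$. It is verified by one determinant calculation, with no classification of Jordan algebras over $F$.

I keep two ideas from [GP]: passing to a common nine-dimensional subalgebra by a density argument, and deducing Theorem A from Theorem B. Formula (6) is a coordinate-free version of a formula of Thakur for Albert division algebras [T, §4]. Lemma 2 is a case of Merkurjev's description of the reduced norms of unitary elements [Me], and the factorization in its proof is familiar from the theory of reduced unitary Whitehead groups. All of these steps are proved below.

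## 2. Standard facts

Let $k$ be an algebraic closure of $F$. Write $V_k=V\otimes_Fk$ and $M=\operatorname{Mat}_3(k)$. Topological terms refer to the Zariski topology.

An Albert algebra $J$ has a unit $1$, a cubic norm $N$, a nondegenerate symmetric bilinear trace $T$, and a quadratic adjoint $x\mapsto x^\sharp$. Put $x\times y=(x+y)^\sharp-x^\sharp-y^\sharp$. Subalgebras are the subspaces that contain $1$ and are closed under $\sharp$. The group $\operatorname{Str}(J)$ consists of the linear bijections that multiply the polynomial $N$ by a nonzero scalar. Those fixing $1$ are the automorphisms of $J$. See [Mc, GPR].

We use the following facts, all valid in every characteristic.

**(F1) The matrix model** [Mc; GPR, §42]. The algebra $J_k$ is isomorphic to $M\oplus M\oplus M$, with unit $(1,0,0)$ and

$$
\begin{aligned}
N(a,b,c)&=\det a+\det b+\det c-\operatorname{tr}(abc),\\
(a,b,c)^\sharp&=(a^\sharp-bc,\ c^\sharp-ab,\ b^\sharp-ca),\\
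T\big((a,b,c),(a',b',c')\big)&=\operatorname{tr}(aa'+bc'+cb').
\end{aligned}
$$

Here $a^\sharp$ is the adjugate matrix.

**(F2) Automorphisms** [ALM; A, §§2–3]. The group $H=\mathbf{Aut}(J)$ is smooth, connected and simple of type $F_4$, so it has dimension 52. The group $H(k)$ acts transitively on the unital embeddings $k^3\to J_k$, that is, on ordered frames.

**(F3) Triality** [ALM; A, §3]. Write the split Albert $F$-algebra $J_0$ as hermitian matrices over the split octonions $\mathbb O$. Thus $J_0=E_0\oplus V_1\oplus V_2\oplus V_3$, with $E_0=Fe_1\oplus Fe_2\oplus Fe_3$, $V_i=\mathbb O$, and

$$N\Big(\sum\xi_ie_i+\sum v_i\Big)=\xi_1\xi_2\xi_3-\sum\xi_i\,n_{\mathbb O}(v_i)+t_{\mathbb O}(v_1v_2v_3).\tag{2}$$

The pointwise stabilizer $D$ of $E_0$ in $\mathbf{Aut}(J_0)$ is the split group $\operatorname{Spin}_8$. The $V_i$ are its three irreducible eight-dimensional representations, attached to the three end nodes of its diagram.

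**(F4) Rational points** [B, §§16, 18]. If $F$ is infinite, the $F$-points of a connected reductive $F$-group are dense. If $F$ is finite, the map $d\mapsto d^{-1}\operatorname{Fr}(d)$ is surjective on the $k$-points of a connected linear $F$-group (Lang's theorem).

## 3. Two lemmas

In the model (F1), identify $M$ with the first summand. Its orthogonal complement $M^\perp$ consists of the pairs $(b,c)$. Define operators on $M^\perp$ by

$$\langle p,p'\rangle(b,c)=(pb,\,cp'),\qquad [r,r'](b,c)=(br,\,r'c)\qquad(p,p',r,r'\in M).$$

The operators $\langle p,p'\rangle$ form an algebra $\mathcal B\cong M\times M^{\rm op}$. The operators $[r,r']$ form its commutant $\mathcal C\cong M^{\rm op}\times M$. The two algebras have the same centre $k\times k$. Taking adjoints with respect to $T$ gives

$$\langle p,p'\rangle^*=\langle p',p\rangle,\qquad[r,r']^*=[r',r].\tag{3}$$

For $a\in M$, the operator $\ell_a\colon v\mapsto-a\times v$ on $M^\perp$ is

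$$\ell_a=\langle a,a\rangle.\tag{4}$$

The $\ell_a$ generate $\mathcal B$. Indeed, for matrix units with $i\ne j$ we have $\ell_{e_{ii}}\ell_{e_{ij}}=\langle e_{ij},0\rangle$ and $\ell_{e_{ij}}\ell_{e_{ii}}=\langle0,e_{ij}\rangle$.

Call $(x,y)\in M^2$ *good* if $x$ and $y$ each have three distinct eigenvalues and together generate the subalgebra $M$ of $J_k$.

**Lemma 1.** *There is a nonempty $H(k)$-stable open set $\Omega\subseteq J_k^2$ whose members are $H(k)$-conjugate to good pairs.*

*Proof.* Generating $M$ is an open condition on $(x,y)\in M^2$: it says that some nine expressions formed from $1,x,y$ by $\sharp$ and $\times$ are linearly independent. It holds when $x$ is diagonal with distinct entries and $y=e_{12}+e_{23}+e_{31}$. Indeed, $x$ generates the $e_{ii}$, and the other matrix units come from

$$e_{33}\times y=-e_{12},\qquad e_{12}\times e_{23}=e_{13}$$

and their cyclic analogues. Having distinct eigenvalues is also a nonempty open condition. So the good pairs form a nonempty open set $P\subseteq M^2$, of dimension 18.

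Let $R$ be the stabilizer of $M$ in $H(k)$. An element $\rho\in R$ preserves $M^\perp$ and satisfies $\rho\ell_a\rho^{-1}=\ell_{\rho(a)}$. It therefore induces an automorphism of $\mathcal B$, which preserves or exchanges the two simple factors. By (4), $\rho|_M$ is accordingly an automorphism or an anti-automorphism of the associative algebra $M$. Such maps form a group of dimension 8. If $\rho|_M$ is the identity, then $\rho|_{M^\perp}=[r,r']\in\mathcal C$, and invariance of $N$ gives $\det r=1$ and $r'=r^{-1}$. Hence $\dim R\le8+8=16$.

Now consider the map

$$H(k)\times P\to J_k^2,\qquad(h,x,y)\mapsto(hx,hy).$$

If $(h',x',y')$ has the same image as $(h,x,y)$, then $h'M=hM$, since both are the subalgebra generated by the image pair. So $h'\in hR$, and $h'$ determines $(x',y')$. The fibres thus have dimension at most 16, and the image has dimension at least

$$52+18-16=54=\dim J_k^2.$$

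The image is constructible, so its interior is nonempty. Take this interior as $\Omega$. ∎

For the second lemma, let $C$ be an $F$-algebra with involution $*$ that becomes $(\mathcal C,*)$ over $k$. Its centre $K$ is a quadratic étale $F$-algebra. Its reduced norm $\operatorname{Nrd}\colon C\to K$ becomes $[r,r']\mapsto(\det r,\det r')$ over $k$, and so commutes with $*$.

**Lemma 2.** *Let $F$ be infinite. For every $x\in C^\times$ there is $q\in C$ with*

$$qq^*=1,\qquad\operatorname{Nrd}(q)=\operatorname{Nrd}(x)/\operatorname{Nrd}(x)^*.$$

*Proof.* The map $\delta(x)=\operatorname{Nrd}(x)/\operatorname{Nrd}(x)^*$ is a homomorphism on $C^\times$, trivial on symmetric elements. Let $\Sigma=\{s\in C:s^*=s\}$ and choose $\theta\in K^\times\setminus F$. Then $C=\Sigma\oplus\theta\Sigma$, because the two coordinates of $\theta$ over $k$ differ.

For $x\in C$, define $L_x\in\operatorname{End}_F(\Sigma)$ by $xs\in\Sigma+\theta L_x(s)$. Let $U$ be the set of $x\in C^\times$ for which $L_x$ is bijective and $L_x^{-1}(1)$ is invertible. This set is open, and it contains $\theta$ because $L_\theta=\mathrm{id}$.

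Let $x\in U$, and put $s=L_x^{-1}(1)$ and $y=xs$. Then $y=s_0+\theta$ with $s_0\in\Sigma$, so $y$ commutes with $y^*=s_0+\theta^*$. Hence $q=y(y^*)^{-1}$ satisfies $qq^*=1$ and $\operatorname{Nrd}(q)=\delta(y)=\delta(x)$.

For arbitrary $x\in C^\times$, the nonempty open sets $U$ and $xU^{-1}$ meet. So $x=x_1x_2$ with $x_1,x_2\in U$, and we take the product of the corresponding elements $q_1,q_2$. ∎

## 4. Proof of Theorem B

Suppose first that $F$ is finite. By (F2), $\varphi$ extends to some $h\in H(k)$. The pointwise stabilizer of $E_k$ is Frobenius-stable and contains $h^{-1}\operatorname{Fr}(h)$. It is connected by (F2) and (F3). By Lang's theorem it contains an element $d$ with $d^{-1}\operatorname{Fr}(d)=h^{-1}\operatorname{Fr}(h)$. Then $hd^{-1}\in H(F)$ extends $\varphi$, and we take $w=1$.

From now on $F$ is infinite.

### Step 1. General position

Choose $(x,y)\in\Omega$. Each of $x,y$ generates a copy of $k^3$. By (F2) we can write $x=h_1x_0$ and $y=h_2y_0$, where $h_1,h_2\in H(k)$, $x_0$ generates $E_k$, and $y_0$ generates $E'_k$. The set

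$$\{h\in H(k):(hx_0,y_0)\in\Omega\}$$

is open and contains $h_2^{-1}h_1$. By (F4) it contains some $h\in H(F)$. It suffices to prove the theorem for $\varphi h^{-1}\colon hE\to E'$, so we may assume $h=1$.

Let $S\subseteq J$ be the subalgebra generated by $E$ and $E'$. By Lemma 1 we can choose the identification (F1) so that $S_k=M$ and each of $E_k,E'_k$ is generated by a matrix with distinct eigenvalues. Each is then the algebra of diagonal matrices for some basis of $k^3$. Since $\varphi$ matches their primitive idempotents, there is $p\in\operatorname{GL}_3(k)$ with

$$\varphi(e)=pep^{-1}\qquad(e\in E_k).\tag{5}$$

Put $W=S^\perp$, so that $J=S\oplus W$ and $W_k=M^\perp$. Let $B\subseteq\operatorname{End}_F(W)$ be the algebra generated by the operators $\ell_a\colon v\mapsto-a\times v$ for $a\in S$. Let $C$ be its commutant. These constructions commute with scalar extension, so $B_k=\mathcal B$ and $C_k=\mathcal C$.

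It follows that $B$ and $C$ are stable under $*$ and have the same centre $K$. Each has a reduced norm to $K$, given over $k$ by the pair of determinants. By (3) and (4), the map $a\mapsto\ell_a$ identifies $S$ with the symmetric elements of $B$. We make this identification, so $E$ and $E'$ become commutative subalgebras of $B$.

### Step 2. Extending maps from $S$ to $J$

We claim that *for every $g\in B^\times$, the map $a\mapsto gag^*$ on $S$ extends to an element of $\operatorname{Str}(J)$.*

Put $\lambda=\operatorname{Nrd}(g)$. Over $k$, write $g=\langle g_1,g_2\rangle$ and $\lambda=(\lambda_1,\lambda_2)$, so $\lambda_i=\det g_i$.

Since $W$ is dense in $W_k$, it contains an element $j=(b_0,c_0)$ with both matrices invertible. The map $B\to W$, $x\mapsto xj$, is then bijective. The operator $xj\mapsto xgj$ belongs to $C$. Over $k$ it equals $[b_0^{-1}g_1b_0,\ c_0g_2c_0^{-1}]$, so its reduced norm is $\lambda$. Lemma 2 therefore gives $q\in C$ with $qq^*=1$ and $\operatorname{Nrd}(q)=\lambda/\lambda^*$.

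Define an $F$-linear bijection of $J$ by

$$\psi_g(a+v)=gag^*+\lambda^*(g^*)^{-1}qv\qquad(a\in S,\ v\in W).\tag{6}$$

Over $k$ we have $q=[r,r^{-1}]$ with $\det r=\lambda_1/\lambda_2$, so

$$\psi_g(a,b,c)=\big(g_1ag_2,\ \ \lambda_2\,g_2^{-1}br,\ \ \lambda_1\,r^{-1}cg_1^{-1}\big).$$

This multiplies each of $\det a$, $\det b$, $\det c$ and $\operatorname{tr}(abc)$ by $\lambda_1\lambda_2$. Hence $N\circ\psi_g=\lambda\lambda^*N$, which proves the claim.

### Step 3. Choosing $g$

Consider the $F$-linear equations

$$ge=\varphi(e)g\qquad(e\in E)$$

in the unknown $g\in B$. By (5), they have the invertible solution $\langle p,p^{-1}\rangle$ over $k$. Since $F$ is infinite, they have an invertible solution $g$ over $F$.

Applying $*$ gives $eg^*=g^*\varphi(e)$. Therefore

$$\varphi(e)\,gg^*=geg^*=gg^*\,\varphi(e)\qquad(e\in E).$$

So the element $gg^*\in S$ commutes with $E'$. Since $E'_k$ is its own centralizer in $M$, we have $gg^*=\varphi(z)$ for some $z\in E^\times$. Thus $geg^*=\varphi(ez)$, and

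$$(gz)\,e\,(gz)^*=\varphi(ez^3)\qquad(e\in E).$$

Apply Step 2 to $gz$, and put

$$\psi=N_E(z)^{-1}\psi_{gz},\qquad w=N_E(z)^{-1}z^3.$$

Then $\psi\in\operatorname{Str}(J)$, $N_E(w)=1$, and $\psi(e)=\varphi(ew)$ for all $e\in E$. ∎

## 5. Proof of Theorem A

We use the notation of (F3).

**Lemma 3.** *If $\psi\in\operatorname{Str}((J_0)_k)$ permutes the lines $ke_1,ke_2,ke_3$ in a 3-cycle, then $\psi$ normalizes $D_k$ and induces a diagram automorphism of order 3.*

*Proof.* Since $1\in E_0$, the group $D(k)$ is the pointwise stabilizer of $(E_0)_k$ in the whole structure group. So $\psi$ normalizes $D(k)$, and hence the smooth group $D_k$. It follows that $\psi$ permutes the $(V_i)_k$, which are the only nontrivial simple submodules of $(J_0)_k$.

By (2), $N$ vanishes identically on $ke_i+(V_j)_k$ exactly when $i\ne j$. So $\psi$ permutes the $(V_i)_k$ in the same way as the lines $ke_i$. It therefore permutes the three end nodes of the diagram in a 3-cycle. ∎

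Let $G$ have type ${}^3D_4$. The Galois group $\Gamma$ of $F$ permutes the three nonzero characters of $Z$ transitively, so $G$ is simply connected or adjoint. These two forms have the same automorphism group and Tits class, so we may assume $G$ is simply connected.

Let $\pi$ be a generator of $\operatorname{Aut}(\Delta)(F)\cong\mathbb Z/3$. Both $2$ and $1+\pi+\pi^2$ annihilate $Z$. Hence

$$\pi(t_G)=t_G\ \Longrightarrow\ 3t_G=2t_G=0\ \Longrightarrow\ t_G=0.\tag{7}$$

If $t_G\ne0$, both sides of (1) are therefore trivial. So assume $t_G=0$. We must show that $\alpha$ is surjective.

The cyclic shift $\sigma$ of the indices $1,2,3$ preserves the unit and the norm (2), so it is an automorphism of $J_0$. Identify the diagrams of $G$ and $D$. By Lemma 3, the action of $\Gamma$ on $\Delta$ comes from a continuous surjection $\Gamma\to\langle\sigma\rangle$. Twisting $(J_0,E_0,D)$ by this cocycle gives a triple $(J_1,E,D_1)$, where $E$ is a cyclic cubic field extension of $F$.

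Since $\sigma$ commutes with the cocycle, it induces an outer $F$-automorphism of $D_1$. Applying (1) and (7) to $D_1$ gives $t_{D_1}=0$.

The groups $G$ and $D_1$ have the same Galois action on their diagrams. So $G$ is the twist of $D_1$ by some $\gamma\in H^1(F,D_1/Z)$. In the exact sequence

$$H^1(F,D_1)\to H^1(F,D_1/Z)\xrightarrow{\ \partial\ }H^2(F,Z),$$

the standard twisting formula [Ga, §1] gives $\partial\gamma=t_G-t_{D_1}=0$. Thus $\gamma$ lifts to a cocycle with values in $D_1$. Twisting $J_1$ by this cocycle leaves $E$ unchanged. We obtain an Albert algebra $J\supseteq E$ such that $G$ is the pointwise stabilizer of $E$ in $\mathbf{Aut}(J)$. Over $k$, the triple $(J,E,G)$ is isomorphic to $(J_0,E_0,D)$.

Apply Theorem B to a generator $\varphi$ of $\operatorname{Gal}(E/F)$. The resulting $\psi\in\operatorname{Str}(J)$ acts on $E$ by $e\mapsto\varphi(ew)$, so it permutes the three lines $ke_i$ in a 3-cycle. By Lemma 3, conjugation by $\psi$ is an automorphism of $G_k$ that induces a diagram automorphism of order 3. It is defined over $F$ because $\psi$ is. Hence $\alpha$ is surjective. ∎
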